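\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.\ \ }}
\newcommand{\eopf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent #1\ }
\newcommand{\eps}{\varepsilon}

\title{Well-quasi-ordering for alternating dimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farr defined three minor operations on alternating dimaps and showed that
the alternating dimaps of at most a given genus have finitely many excluded
minors. We prove that this holds for every minor-closed class: alternating
dimaps are well-quasi-ordered by minors. The proof rests on a structure
theorem. A connected alternating dimap that excludes $H$ either has smaller
genus than $H$ or, once its triloops are reduced, consists of a bounded number
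of ladders and a bounded number of other edges. We also prove a converse, and
show that membership in any minor-closed class can be tested in polynomial time.
\end{abstract}

\section{Introduction}

Two theorems of Robertson and Seymour shape the theory of graph minors. One
describes the graphs that exclude a planar graph \cite{rs5}. The other says that
graphs are well-quasi-ordered by minors, so that each minor-closed class has
finitely many excluded minors \cite{rs20}. Here we prove counterparts of both
for alternating dimaps.

An \textit{alternating dimap} is a digraph with no isolated vertices,
cellularly embedded in a union of oriented surfaces, in which incoming and
outgoing edges alternate around every vertex. Farr \cite{farr} introduced three
\textit{reductions} on these objects, related by Tutte's triality, and defined
minors from them. He proved that a nonempty alternating dimap has genus less
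than $k$ exactly when it has no minor that is a disjoint union of posies of
total genus $k$. (A \textit{posy} has one vertex and two faces.) So each class
defined by a bound on the genus has finitely many excluded minors.

We show in \S\ref{sec:wqo} that \textit{every} minor-closed class of alternating
dimaps has finitely many excluded minors (Theorem~\ref{thm:wqo}), and can be
recognised in polynomial time. There is no restriction on genus, degree or width.

The reason is that very little can prevent one alternating dimap from being a
minor of another. In \S\ref{sec:ladders} we define the \textit{complexity}
$\kappa(G)$, which counts the edges that lie outside ladders once all triloops
have been reduced. Theorem~\ref{thm:structure}, in \S\ref{sec:structure}, says
that for each $H$ there is a number $k(H)$ such that
\[
H \hbox{ is a minor of every connected } G \hbox{ with }
\gamma(G)\ge\gamma(H) \hbox{ and } \kappa(G)>k(H),
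\]
where $\gamma$ denotes genus. The genus condition is clearly necessary. We show
in \S\ref{sec:converse} that a condition on complexity is necessary too, since
$\kappa(H)\le 210\,\kappa(G)+84$ whenever $H$ is a connected minor of a connected
$G$. It follows that a class of connected alternating dimaps excludes some planar
alternating dimap if and only if its complexity is bounded.

The tools for Theorem~\ref{thm:structure} are developed in
\S\S\ref{sec:minors}--\ref{sec:hubs}. The later \S\ref{sec:wqo} and
\S\ref{sec:converse} use only its statement and the definitions, and neither
depends on the other.

\subsection{History and related work}

Alternating dimaps, triality and the associated bicubic maps are due to Tutte
\cite{tutte}. After \cite{farr}, Yow, Farr and Morgan \cite{yfm} gave excluded
minor characterisations of some classes of genus zero that arise from Tutte
invariants. We know of no earlier finiteness theorem for arbitrary minor-closed
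classes, even in genus zero.

The closest well-quasi-ordering results concern other relations. Cavallaro,
Kawarabayashi and Kreutzer proved that strong immersion well-quasi-orders the
Eulerian digraphs of maximum degree four that have an alternating embedding in a
fixed surface \cite{ckk1}, and the Eulerian digraphs of bounded carving width
\cite{ckk1,ckk2}. Moffatt \cite{moffatt} conjectured that ribbon graphs are
well-quasi-ordered by ribbon graph minors. Our theorem does not settle his
conjecture, because the alternating dimap of a ribbon graph has many minors that
do not come from ribbon graph minors. Our proof depends on these extra minors.
For abstract graphs, the strength of combining lifts with contractions was
observed in \cite{gkpt}.

Several ideas are borrowed. The decomposition into a core, inserted trees and
ladders follows the cores, melons and chains of Gurau and Schaeffer \cite{gs},
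who used them to enumerate edge-coloured graphs with four or more colours. The
invariant in \S\ref{sec:converse} is modelled on the face counts of that subject.
The argument of \S\ref{sec:cubes} is in the spirit of the dipole moves of Ferri
and Gagliardi \cite{fg}, and that of \S\ref{sec:structure} resembles arguments
about permutation patterns in \cite{hv}. Apart from standard facts about surfaces
and the description of reductions in \cite{farr}, we use only the theorems of
Ramsey, Higman \cite{higman} and Kruskal \cite{kruskal}.

\subsection{Definitions and notation}

We write \textit{dimap} for alternating dimap. As in \cite{farr}, a dimap $G$
with edge set $E$ is the same thing as a triple $(\sigma,\tau,\rho)$ of
permutations of $E$ with $\sigma\tau\rho=\mathrm{id}$. (These are Farr's
$\sigma_1,\sigma_\omega,\sigma_{\omega^2}$, composed from right to left.) The
cycles of $\sigma$ are the vertices, and the cycles of $\tau$ and $\rho$ are the
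two kinds of face. The edge $x$ runs from the vertex containing $\tau x$ to the
vertex containing $x$. If $G$ has $k$ components, then the three permutations
have $|E|+2k-2\gamma(G)$ cycles in total.

By \cite[Theorem 3]{farr}, a \textit{reduction} of $x$ removes $x$ from the cycle
notation of two of the three permutations, and the relation
$\sigma\tau\rho=\mathrm{id}$ then determines the third. We write $H\le G$, and
call $H$ a \textit{minor} of $G$, if a dimap isomorphic to $H$ can be obtained
from $G$ by reductions. In particular, components may be discarded.

The \textit{bicubic graph} $\Gamma(G)$ has a black \textit{node} $x$ and a white
node $x'$ for each $x\in E$. It has edges $xx'$ of colour 1, edges $x'(\sigma x)$
of colour 2, and edges $x(\tau x)'$ of colour 3. Its cycles in colours 12, 13 and
23 correspond to the cycles of $\sigma$, $\tau$ and $\rho$. Every properly
3-edge-coloured bipartite cubic multigraph arises in this way.

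To \textit{cancel} an edge of $\Gamma(G)$, delete its two ends and join the loose
half-edges of equal colour. Any parallel edge simply disappears. Cancelling the
edge of colour 1, 2 or 3 at the black node $x$ removes $x$ from $\sigma$ and
$\tau$, from $\sigma$ and $\rho$, or from $\tau$ and $\rho$, respectively. So
reductions are precisely cancellations. Consequently we may permute the colours,
or exchange black and white, without affecting minors, genus or connectedness.
The phrase \textit{by symmetry} refers to these operations. They allow us to
permute the roles of $\sigma$, $\tau$ and $\rho$.

To \textit{insert} a dimap $K$ in an edge $\eps$ of $\Gamma(G)$, cut $\eps$ and
an edge of $\Gamma(K)$ of the same colour, and join the two graphs by two edges
of that colour, black to white.

\subsection{Triloops and ladders}
\label{sec:ladders}

A \textit{triloop} is a fixed point of $\sigma$, $\tau$ or $\rho$. It corresponds
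to a multiple edge of $\Gamma(G)$. The \textit{ultraloop} is the dimap with one
edge. The three reductions of a triloop agree, so they just remove it from all
three permutations, and other triloops remain triloops. Hence reducing triloops
for as long as possible gives a unique dimap, the \textit{core} of $G$. If $G$ is
connected, then its core is connected or empty, and has the same genus as $G$.

A \textit{ladder} with $r$ rungs is a subgraph of $\Gamma(G)$ consisting of
disjoint paths $u_1\cdots u_r$ and $v_1\cdots v_r$ and the \textit{rungs}
$u_iv_i$. An \textit{inner rung} is the middle rung of some ladder with five
rungs. A node is \textit{singular} if it is on no inner rung. The
\textit{complexity} $\kappa(G)$ is the number of singular black nodes in the
bicubic graph of the core of $G$.

\begin{lemma}
\label{lem:partition}
Let $G$ be connected and have no triloops. The inner rungs of $\Gamma(G)$ are
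pairwise disjoint, and they are the rungs of at most $3\kappa(G)+1$ disjoint
ladders.
\end{lemma}

\pf
In a ladder with five rungs, all edges at $u_i$ and $v_i$ belong to the ladder
for $i=2,3,4$. So $u_3$ lies on exactly two 4-cycles, and their only common edge
is $u_3v_3$. Thus an inner rung is determined by either of its ends. For the same
reason, either $u_2v_2$ is inner or both its ends are singular.

Call two inner rungs adjacent if they are opposite edges of a 4-cycle. The
resulting components are paths or cycles, and each gives a ladder. A cycle covers
all of $\Gamma(G)$. Each path has a singular black neighbour, and a node has only
three neighbours.
\eopf

\section{Minors}
\label{sec:minors}

We use two further descriptions of cancellation.

The first is in $G$ itself. The edges of colour 3 are the edges of $G$, the nodes
are their ends, and the other edges of $\Gamma(G)$ join ends that are consecutive
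around a vertex. Cancelling a non-loop edge of $G$ \textit{contracts} it, which
preserves genus and connectedness. Cancelling an edge of colour 1 or 2
\textit{lifts} two consecutive ends: they are detached from their vertex and
joined to each other. If a vertex has both loops and non-loop edges, then some
end of a loop is next to an end of a non-loop edge. Lifting these ends removes
one loop and leaves the rest of the digraph unchanged. We call this
\textit{absorbing} the loop.

The second is in the Walsh map $W(G)$ \cite{walsh}. This is the embedded
bipartite graph with edge set $E$ whose \textit{$\sigma$-vertices} and
\textit{$\tau$-vertices} are the cycles of $\sigma$ and $\tau$. Each cycle gives
the rotation at its vertex, and we write a vertex as a cyclic word. The faces of
$W(G)$ correspond to the cycles of $\rho$, so its genus is $\gamma(G)$. Its
\textit{corners} are the edges of $\Gamma(G)$ of colours 2 and 3. Every embedded
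bipartite graph without isolated vertices is a Walsh map, and we identify it
with its dimap.

Cancelling an edge of colour 1 deletes an edge of $W(G)$. So \textit{every
subgraph of $W(G)$ is a minor of $G$}, where subgraphs inherit their rotations
and isolated vertices are discarded. By symmetry, this also shows that no
reduction increases the genus.

\begin{lemma}
\label{lem:fold}
Suppose $y\ne x$ immediately follows $x$ at a vertex of $W(G)$. There is a
reduction that removes $y$ from this vertex and changes the other ends of $x$ and
$y$ as follows, where $A$ and $B$ are possibly empty words:
\[
(xA),\ (yB)\ \longmapsto\ (xAB), \qquad\quad (xAyB)\ \longmapsto\ (xA),\ (B).
\]
\end{lemma}

\pf
By symmetry let $y=\sigma x$. Cancel the edge $x'y$ of colour 2. This removes $y$
from $\sigma$. Its effect on $\tau$ is to exchange the images of $\tau^{-1}x$ and
$y$ and then remove $y$, which gives the stated rules.
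\eopf

We call this \textit{folding} $x$ and $y$. To \textit{splice} $x$ and $y$ is to
fold them and then delete $x$. Both edges then disappear, and their other ends
become $(AB)$ in the first case, and $(A)$ and $(B)$ in the second. For example,
a path through two consecutive vertices of degree two can be \textit{shortened}
by two edges, by splicing at one of them.

The next lemma lets us protect the genus while working elsewhere.

\begin{lemma}
\label{lem:cert}
Let $T$ be a spanning tree of a connected embedded graph of orientable genus at
least $q$. There is a set $F$ of $2q$ further edges such that $T\cup F$ has genus
$q$.
\end{lemma}

\pf
The genus of $T\cup F$ is half the rank of the intersection matrix of the
fundamental cycles of the edges in $F$. A skew-symmetric matrix of rank at least
$2q$ has a nonsingular principal submatrix of order $2q$.
\eopf

\subsection{Universality}

Throughout \S\S\ref{sec:minors}--\ref{sec:structure} we fix integers $q,m\ge0$.
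A dimap is \textit{universal} if every dimap with genus at most $q$ and at most
$m$ edges is a minor of it. This property is invariant under symmetry.

\textit{Boundedly many} means at most some function of $q$ and $m$.
\textit{Many} means sufficiently many in terms of $q$ and $m$. When we pass from
many objects to many others, the second number tends to infinity with the first.

\subsection{Homogeneous sequences}

Write the cycles of $\sigma$ one after another, starting each anywhere. This gives
a linear order on $E$, the \textit{$\sigma$-order}, in which each cycle is an
interval. Choose a $\tau$-order and a $\rho$-order in the same way.

Consider many pairwise disjoint tuples $(x_i,y_i,\ldots)$ of elements of $E$, all
of the same bounded length. We call the tuples \textit{units} and
$x,y,\ldots$ \textit{coordinates}. By Ramsey's theorem we may keep many units and
assume that they are \textit{homogeneous}. This means that, for each of the three
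permutations, the order of $x_i$ and $y_j$, and whether they lie on the same
cycle, depend only on the coordinates $x,y$ and on the sign of $i-j$. The
following facts then hold for each permutation.
\begin{itemize}
\item Each coordinate is increasing or decreasing in $i$. This is its
\textit{direction}.
\item Each coordinate is either \textit{shared}, with all $x_i$ on one cycle, or
\textit{private}, with the cycle of $x_i$ meeting no other unit.
\item The coordinates fall into classes, called \textit{places}. Different places
occupy disjoint intervals. Within a place the units occur one after another, so
all its coordinates have the same direction.
\end{itemize}
To see the last fact, compare $x_i$ with $y_j$ for $i<j$ and for $i>j$. If the
outcomes agree, one sequence wholly precedes the other. If they differ, the two
sequences interlace unit by unit.

A place that contains a shared coordinate lies on one cycle. If $x$ is shared for
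$\sigma$ and $y_i=\sigma^{\pm1}x_i$, then $x$ and $y$ are in the same
$\sigma$-place.

We often divide the units into consecutive groups of bounded size and treat all
groups alike. We then describe only the first group. Edges that are not said to
be kept are deleted from $W(G)$.

\section{Cubes}
\label{sec:cubes}

The \textit{cube} is the dimap whose bicubic graph is the 3-cube, coloured by
direction. Its Walsh map is a 4-cycle. For an edge $\eps$ of $\Gamma(G)$, let
$G[\eps,n]$ be obtained by inserting $n$ cubes in series in $\eps$. If $\eps$ is
a corner of $W(G)$, this attaches $n$ 4-cycles side by side in that corner. We
call them \textit{square petals}. Splicing adjacent edges of $r$ consecutive
square petals turns them into a single cycle of length $2r+2$.

Suppose a path of length at least two, whose interior vertices have degree two,
ends immediately after an edge $x$ at one end of $x$. Fold $x$ with the last edge
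of the path. By Lemma~\ref{lem:fold}, the path loses one edge and now ends
immediately before $x$ at the other end of $x$. Nothing else changes. We say that
the end of the path \textit{slides} along $x$. Repeated slides carry it around the
boundary of a face.

\begin{lemma}
\label{lem:transport}
Let $G$ be connected, and let $\eps,\eps'$ be edges of $\Gamma(G)$. For every $n$
there is an $n'$ with $G[\eps',n]\le G[\eps,n']$.
\end{lemma}

\pf
It suffices to treat two edges at a common node. By symmetry they are the edges
of colours 2 and 3 at $x'$. So $\eps$ is the corner after $x$ at its
$\sigma$-vertex, and $\eps'$ is the corner before $x$ at its $\tau$-vertex. Splice
the first two petals in $\eps$ into a 6-cycle, and slide both ends of this cycle
along $x$. It becomes a square petal in $\eps'$. Repeating this shows that
$n'=2n$ will do.
\eopf

\begin{thm}
\label{thm:cubes}
Let $C$ be a nonempty connected dimap of genus at least $q$, and let $\eps$ be an
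edge of $\Gamma(C)$. Then $C[\eps,n]$ is universal for all sufficiently large $n$.
\end{thm}

\pf
For nonempty connected dimaps, write $B\Rightarrow B'$ if for every $n$ there is
an $n'$ with $B'[\eps',n]\le B[\eps,n']$. By Lemma~\ref{lem:transport} the choice
of $\eps$ and $\eps'$ does not matter, so this relation is transitive.

\step{Claim 1:} $B\Rightarrow B'$ if $W(B')$ is obtained from $W(B)$ by
\begin{itemize}
\item[(a)] deleting an edge,
\item[(b)] adding a pendant edge in a corner, or
\item[(c)] adding an edge across a face, from a $\sigma$-corner to a
$\tau$-corner.
\end{itemize}

For (a), put the petals at a vertex that survives. For (b), put $n+1$ petals in
the corner and delete three edges from one of them. For (c), put the petals in the
$\sigma$-corner. Keep the last $n$ in reserve and splice the others into a long
cycle. Slide the first end of this cycle around the face until it reaches the
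$\tau$-corner. The cycle has become a path between the two corners. It has odd
length, so it can be shortened to one edge. In each case $n$ petals remain in a
corner of $W(B')$.

\step{Claim 2:} $B\Rightarrow B'$ whenever $\gamma(B)=\gamma(B')$.

Moves (a)--(c) can replace an edge by a path of odd length, and conversely: add
the new object alongside the old one, then delete the old one. Draw $W(B)$ and
$W(B')$ cellularly in the same oriented surface, in general position and with at
least one crossing. Make each crossing a $\sigma$-vertex, and subdivide every edge
whose ends have the same kind. We obtain a connected bipartite graph $U$,
cellularly embedded in that surface. It contains subdivisions of $W(B)$ and
$W(B')$ in which every edge has become a path of odd length.

Pass from $W(B)$ to its subdivision. Add the remaining edges of $U$ one at a time,
keeping the graph connected. The genus cannot increase, so each addition is of
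type (b) or (c). Then delete edges, again keeping the graph connected, to reach
the subdivision of $W(B')$, and pass to $W(B')$. This proves Claim~2.

\medskip
Now let $\gamma(H)\le q$. Join the components of $W(H)$ by new edges, and add
further edges to obtain a nonempty connected Walsh map $W(B')$ of genus
$\gamma(C)$. Then $H\le B'$ and $C\Rightarrow B'$, so $H\le C[\eps,n]$ for large
$n$. Only finitely many $H$ need be considered.
\eopf

\section{Twisted vertices}
\label{sec:twisted}

The Walsh map of the posy of genus one consists of three parallel edges with the
same cyclic order at both ends. A \textit{posy petal} is a copy of this graph
attached at one of its vertices, where its three edges are consecutive.

\begin{lemma}
\label{lem:posies}
If $W(G)$ consists of many posy petals at one vertex $z$, then $G$ is universal.
\end{lemma}

\pf
Take four consecutive petals. Their far vertices are $(a_ib_ic_i)$, and $z$ reads
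$\cdots a_1b_1c_1\,a_2b_2c_2\,a_3b_3c_3\,a_4b_4c_4\cdots$.

Fold $c_1$ and $a_2$ at $z$. This gives the vertex $(c_1a_1b_1b_2c_2)$. Fold $b_1$
and $b_2$ at that vertex. It becomes $(c_1a_1b_1c_2)$, and a new vertex $(b_1c_1)$
splits off from $z$. Do the same with the other two petals, obtaining
$(c_3a_3b_3c_4)$ and $(b_3c_3)$. Now $z$ reads $\cdots a_1c_2a_3c_4\cdots$.

Splice $c_2$ and $a_3$ at $z$, giving the vertex $(c_1a_1b_1b_3c_4c_3)$. Then fold
$a_1$ and $c_4$ at $z$. That vertex splits into $(a_1b_1b_3)$ and $(c_3c_1)$. We
are left with the 4-cycle $b_1,c_1,c_3,b_3$, joined to $z$ by the single edge
$a_1$.

Do this for $n$ consecutive groups of four petals, and fold the $n$ joining edges
into one. Keep $q$ further posy petals. The result is $C[\eps,n]$, where $W(C)$
consists of $q$ posy petals and one pendant edge. Since $\gamma(C)=q$,
Theorem~\ref{thm:cubes} applies.
\eopf

The \textit{star} of a vertex $v$ of $W(G)$ is the subgraph formed by the edges at
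$v$, and $v$ is \textit{twisted} if its star has positive genus. For example, $v$
is twisted if three of its edges go to one neighbour and have the same cyclic
order at both ends. It is also twisted if it has edges $e,f$ to one neighbour and
$g,h$ to another, in cyclic order $g,e,h,f$.

\begin{thm}
\label{thm:twisted}
If $G$ is connected and $W(G)$ has many twisted $\sigma$-vertices, then $G$ is
universal.
\end{thm}

\pf
While there is more than one $\tau$-vertex, some $\sigma$-vertex $v$ has
consecutive edges leading to different $\tau$-vertices. Fold them. The star of $v$
loses one edge and one vertex and keeps its number of faces, so its genus is
unchanged. In any other star at most two vertices are identified. This amounts to
adding an edge and contracting it, so it does not reduce the genus. We may
therefore assume that there is just one $\tau$-vertex.

A twisted $\sigma$-vertex now has three edges with the same cyclic order at both
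ends, since otherwise $\tau$ would induce $\sigma^{-1}$ on its star, which would
be planar. Keep only these triples. The $\sigma$-vertices are then
$(a_ib_ic_i)$, and we may take these units to be homogeneous. In each of the
following cases we obtain many posy petals, and Lemma~\ref{lem:posies} finishes
the proof.

\step{Case 1: there is one $\tau$-place.} The units are already posy petals.

\step{Case 2: there are two $\tau$-places.} Rename the coordinates cyclically so
that $a$ and $b$ are in the same place. Then $a_i$ precedes $b_i$ there. Splice
$c_1$ and $c_2$ at the $\tau$-vertex, obtaining the $\sigma$-vertex
$(a_1b_1a_2b_2)$, and delete $b_2$. The remaining three edges are consecutive at
the $\tau$-vertex, in the order $a_1b_1a_2$ or $a_2a_1b_1$. They form a posy petal.

\step{Case 3: there are three $\tau$-places.} Two of them have the same direction.
Call their coordinates $a$ and $b$, number the units so that both increase, and
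delete the third coordinate. Fold $a_1$ with $a_2$ and then with $a_3$, and delete
$a_1$. The resulting $\sigma$-vertex $(b_1b_2b_3)$ gives a posy petal.
\eopf

By symmetry, the theorem holds with any ordered pair of the three permutations in
place of $(\sigma,\tau)$. Note that it has no hypothesis on the genus of $G$.

The star of a vertex $v$ of $G$ is itself a dimap with one vertex. Its edges are
the loops of $G$ at $v$, together with further loops formed by pairing the
non-loop ends at $v$ along the cycles of $\tau$. Regard it as a chord diagram.
Then $v$ is twisted if and only if two chords cross. A noncrossing diagram with at
least two chords has at least two chords whose ends are consecutive, and a loop of
$G$ with consecutive ends gives a triloop. A vertex of degree two also gives a
triloop. This proves the following.

\begin{lemma}
\label{lem:two}
If $G$ has no triloops, then any vertex with exactly two non-loop ends is twisted.
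\eopf
\end{lemma}

\section{Hubs and threads}
\label{sec:hubs}

In this section we show that, in a dimap that is not universal, almost all
vertices lie deep inside ladders.

\begin{lemma}
\label{lem:hub}
Let $G$ be connected, with $\gamma(G)\ge q$. Let $S$ be a set of many vertices
such that $G-S$ is connected. Suppose each vertex of $S$ has at least four non-loop
ends and has a neighbour outside $S$. Then $G$ is universal.
\end{lemma}

\pf
Choose two outgoing non-loop edges at each vertex of $S$. Any $r$ vertices of $S$
span at most $2r$ chosen edges, so the graph these edges form on $S$ is
5-colourable. Replace $S$ by a largest colour class. Then $G-S$ is still connected,
and we contract a spanning tree of it to a single vertex $z$.

In $W(G)$, the $\sigma$-vertices are now $z$ and many vertices $w_i$. Each $w_i$
has two edges $e_i,f_i$ such that $g_i=\tau^{-1}e_i$ and $h_i=\tau^{-1}f_i$ are at
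$z$. In particular, every vertex of $W(G)$ is within distance three of $z$. Take
the units $(e_i,f_i,g_i,h_i)$ to be homogeneous. Below, ``shared'' and ``private''
refer to $\tau$.

\step{Case 1: $e_i$ and $f_i$ are at the same private $\tau$-vertex.} There the
four edges have cyclic order $g_i,e_i,h_i,f_i$. So there are many twisted
$\tau$-vertices, and Theorem~\ref{thm:twisted} applies.

\step{Case 2: $e$ and $f$ are shared and are in the same $\tau$-place.} Keep only
the edges $e_i,h_i,f_i$. After renaming, the $\tau$-vertex reads
$e_1h_1f_1\,e_2h_2f_2\cdots$.

Suppose $h$ increases in the $\sigma$-order. Splice $f_1,e_2$ and then $f_2,e_3$
at the $\tau$-vertex. This gives the $\sigma$-vertex $(e_1f_3)$. Splicing its two
edges cuts off the $\tau$-vertex $(h_1h_2h_3)$, which is a posy petal at $z$.
Lemma~\ref{lem:posies} applies.

Suppose instead that $h$ decreases. Delete $e_i$ and $f_i$ for all odd $i$. Then
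$\rho^{-1}=\sigma\tau$ maps
\[
h_1\mapsto f_2\mapsto h_2\mapsto e_2\mapsto h_1 .
\]
The edges $h_1,h_2$ are at $z$ and $e_2,f_2$ are at $w_2$, so this cycle of $\rho$
is twisted for the pair $(\rho,\sigma)$. There are many such cycles, and
Theorem~\ref{thm:twisted} applies.

\step{Case 3: neither of the above.} Apply Lemma~\ref{lem:cert} to a breadth-first
spanning tree of $W(G)$ rooted at $z$. Take the $2q$ edges it provides, their tree
paths to $z$, one edge at $z$, and the tree paths from $z$ to the shared vertices
of $e$ and $f$, if any. These form a connected subgraph $C$ with boundedly many
edges and genus at least $q$.

Since $C$ is bounded, there is a run of many consecutive units with the following
properties: $C$ avoids their vertices $w_i$ and their private $\tau$-vertices, and
$C$ has no edge in any interval that their places span at $z$ or at a shared
$\tau$-vertex. Keep only $C$ and this run. We produce many consecutive square
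petals in one corner of $C$, without changing $C$. There are boundedly many
possibilities for $C$, so Theorem~\ref{thm:cubes} then completes the proof.

If $e$ and $f$ are private and $g$ and $h$ are in the same $\sigma$-place, then
the units are already such petals. Otherwise, exchanging the names $(e,g)$ and
$(f,h)$ if necessary, we have one of:
\begin{itemize}
\item[(i)] $f$ is shared;
\item[(ii)] $e$ and $f$ are private, and $g$ and $h$ are in different
$\sigma$-places.
\end{itemize}
In (i), delete all the $h_i$. Number the units so that $e$ increases in the
$\tau$-order, and take them in groups of three. Delete $g_2$. Then $g_1$ and $g_3$
are consecutive at $z$, and we splice them. If $e$ is private, this creates the
$\tau$-vertex $(e_1e_3)$. If $e$ is shared, its vertex reads
$\cdots g_1e_1e_2g_3e_3\cdots$, and the splice cuts off the $\tau$-vertex
$(e_1e_2)$.

Either way, a new vertex of degree two joins $w_1$ to $w_j$, where $j$ is 2 or 3.
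Delete what remains of the other unit in the group. In (i), the edges
$f_1,e_1,e_j,f_j$ form a square petal in the place of $f$. In (ii), the edges
$h_1,f_1,e_1,e_3,f_3,h_3$ form a 6-cycle attached to $z$ in the place of $h$, and
we shorten it to a square petal. The petals from successive groups are
consecutive, as required.
\eopf

\begin{propn}
\label{propn:cycles}
Let $G$ be connected, with no triloops and with $\gamma(G)\ge q$. If $G$ is not
universal, then only boundedly many cycles of $\sigma$, $\tau$ and $\rho$ come
within distance $8$ of a singular node of $\Gamma(G)$.
\end{propn}

\pf
By symmetry it suffices to consider the cycles of $\sigma$, that is, the vertices
of $G$. Let $U$ be the simple graph underlying $G$. We may assume it has at least
three vertices.

\step{Claim 1:} The vertices of $U$ can be partitioned into boundedly many single
vertices and \textit{threads}, where a thread is a path whose vertices all have
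degree two in $U$.

Consider the leaves of any spanning tree of $U$. Boundedly many have just two
non-loop ends in $G$, by Lemma~\ref{lem:two} and Theorem~\ref{thm:twisted}.
Boundedly many have four or more, by Lemma~\ref{lem:hub}. So every spanning tree
has boundedly many leaves.

The rest is standard (compare \cite{kw}). The maximum degree of $U$ is bounded,
and so is the number of vertices of degree one. If many vertices had degree at
least three, we could choose many disjoint copies of $K_{1,3}$ and extend them to
a spanning tree, which would have many leaves. Claim~1 follows.

\medskip
A \textit{link} of a thread is the set of edges of $G$ between two of its
consecutive vertices. It is \textit{thick} if it has at least three edges.

\step{Claim 2:} Each thread has boundedly many thick links.

Suppose a thread has many. Contract one edge in each of its other links, so that
all its links are thick. Take a spanning tree $T$ of $G$ containing an edge of each
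link, and take $F$ as in Lemma~\ref{lem:cert}. Choose a set $S$ of many vertices of
the thread, pairwise at distance at least three along it. Choose them so that
neither they nor their neighbours are ends of the thread or of edges in $F$.

At each $v\in S$, absorb all loops. Some end at $v$ belonging to one link is next
to an end belonging to the other. Lift these two ends. This creates an edge
joining the two neighbours of $v$, and leaves at least four non-loop ends at $v$.
Now $G-S$ is connected. In $T\cup F$ we may replace the two edges at $v$ by the new
edge. This only suppresses a vertex in a path of vertices of degree two, so the
genus is still at least $q$. By Lemma~\ref{lem:hub}, $G$ is universal, a
contradiction.

\medskip
We may therefore assume that no thread has a thick link. Since indegree equals
outdegree, the net number of edges directed along a thread is the same in each
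link. So there are three kinds of thread.

\step{Case 1: every link is a single edge.} The interior vertices are twisted, by
Lemma~\ref{lem:two}. So the thread has bounded length.

\step{Case 2: every link is two edges with the same direction.} Absorb all loops
on the thread. Its vertices become cycles $(x_iy_i)$ of $\sigma$, which we can
label so that $\tau x_i=x_{i+1}$ and $\tau y_i=y_{i+1}$. Folding $x_1$ with $x_2$
and then with $x_3$ gives the twisted vertex $(x_1y_1y_2y_3)$, and preserves
connectedness. By Theorem~\ref{thm:twisted}, the thread has bounded length.

\step{Case 3: every link is two edges with opposite directions.} For an interior
vertex $v$, form a chord diagram from the loops at $v$, a chord $\alpha$ joining
the two ends of one link, and a chord $\beta$ joining the two ends of the other.
Call $v$ \textit{plain} if no two of these chords cross.

Absorb the loops at the first and last vertices of the thread. These vertices then
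have degree four, so at each of them we can lift the two ends that belong to the
thread. This separates the interior of the thread from the rest of $G$, as a
connected minor. In this minor, a cycle of $\tau$ that leaves $v$ through a link
must first return through the same link. So the star of $v$ is the diagram just
defined. By Theorem~\ref{thm:twisted}, all but boundedly many interior vertices
are plain.

At a plain vertex only $\alpha$ and $\beta$ can have consecutive ends, since $G$
has no triloops. So the loops are nested between $\alpha$ and $\beta$, and the
cyclic order of ends is
\[
\alpha\,\alpha\ \ell_1\cdots\ell_r\ \beta\,\beta\ \ell_r\cdots\ell_1 .
\]
In $\Gamma(G)$ these nodes form a ladder. Its rungs are the edge joining the two
ends of $\alpha$, the loops $\ell_1,\ldots,\ell_r$, and the edge joining the two
ends of $\beta$. The links join the ladders of consecutive plain vertices into one
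ladder.

\medskip
Thus all but boundedly many vertices of $G$ lie in the middle of a run of thirteen
plain vertices. The nodes of such a vertex have at least twelve rungs on each
side, so no singular node is within distance $8$ of them.
\eopf

\section{Excluding a minor}
\label{sec:structure}

\begin{thm}
\label{thm:structure}
For every alternating dimap $H$ there is a number $k(H)$ with the following
property. If $G$ is a connected alternating dimap with $\gamma(G)\ge\gamma(H)$ and
$\kappa(G)>k(H)$, then $H$ is a minor of $G$.
\end{thm}

\pf
Put $q=\gamma(H)$ and $m=|E(H)|$. We may replace $G$ by its core. Suppose that $G$
has many singular black nodes and is not universal. We derive a contradiction.

Choose many singular black nodes $x_i$, pairwise at distance more than $16$ in
$\Gamma(G)$. Let the $i$th unit consist of the images of $x_i$ under all words of
length at most four in $\sigma^{\pm1},\tau^{\pm1},\rho^{\pm1}$. These images are
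within distance $8$ of $x_i$, so the units are disjoint. Take them to be
homogeneous. By Proposition~\ref{propn:cycles}, every coordinate is shared for all
three permutations.

The coordinate $x$ has a direction in each of three orders, and two of these
directions agree. By symmetry, and renumbering if necessary, $x$ increases in both
the $\sigma$-order and the $\tau$-order.

\step{Claim 1:} The $\sigma$-place and the $\tau$-place of $x$ contain the same
coordinates.

By symmetry, suppose $y$ is in the $\sigma$-place of $x$ but not in its
$\tau$-place. From each group of five units keep only $y_1,x_2,x_3,x_4,y_5$. The
edges $y_1$ and $y_5$ are then consecutive at their $\tau$-vertex. Splicing them
cuts off the $\sigma$-vertex $(x_2x_3x_4)$. Since $x$ increases in the
$\tau$-order, this is a posy petal at the $\tau$-vertex of $x$. We get many such
petals, contrary to Lemma~\ref{lem:posies}.

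\medskip
Let $X$ be this common set of coordinates. They all increase in both orders. By
induction on word length, $X$ contains the image of $x$ under every word of length
at most four in $\sigma^{\pm1}$ and $\tau^{\pm1}$. From now on we regard $X$ as a
set of edges in one unit.

\step{Claim 2:} No three edges of $X$ have $\sigma$-order $efg$ and $\tau$-order
$gef$ or $fge$.

Exchanging $\sigma$ and $\tau$ exchanges the two patterns, so consider $gef$. From
each pair of units keep only $e_1,f_1,g_1,e_2,g_2$. The two orders are
\[
\sigma:\ e_1\,f_1\,g_1\,e_2\,g_2, \qquad\quad \tau:\ g_1\,e_1\,f_1\,g_2\,e_2 .
\]
Splice $g_1$ and $e_2$ at their $\sigma$-vertex. This cuts off the $\tau$-vertex
$(e_1f_1g_2)$, which is a posy petal. Again Lemma~\ref{lem:posies} gives a
contradiction.

\medskip
By Claim~2, $X$ splits into \textit{layers}. Each layer is an interval of $X$ in
both orders, the layers occur in the same sequence in both, and within a layer the
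two orders are opposite. Indeed, let $t$ be the first edge of $X$ in the
$\tau$-order. The edges up to $t$ in the $\sigma$-order form the first layer, by
Claim~2, and we continue by induction.

Let $y=\sigma^jx$ with $-3\le j\le2$. Then $y$, $\sigma y$ and $\tau\sigma y$
belong to $X$. If $y$ and $\sigma y$ were in the same layer, then $y$ would
immediately follow $\sigma y$ in the $\tau$-order of $X$. This would give
$\tau\sigma y=y$, so $\sigma y$ would be fixed by $\rho$ and would be a triloop.
Hence each $\sigma^jx$ with $|j|\le2$ forms a layer by itself. These five layers
are consecutive. As $\tau\sigma^jx\in X$, it follows that
\[
\tau y=\sigma y \qquad\hbox{for } y=\sigma^jx,\ \ -2\le j\le1 .
\]
For each such $y$, the graph $\Gamma(G)$ has the edges $y'(\sigma y)$ and
$y(\sigma y)'$. So the edges of colour 1 at $\sigma^{-2}x,\ldots,\sigma^2x$ are the
five rungs of a ladder, and $x$ is on the middle rung. This contradicts the choice
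of $x$.
\eopf

\section{Well-quasi-ordering}
\label{sec:wqo}

A quasi-order is a \textit{well-quasi-order} if every infinite sequence has terms
$s_i\le s_j$ with $i<j$. Finite products of well-quasi-orders are well-quasi-orders.
We also use two classical theorems.
\begin{itemize}
\item Higman \cite{higman}: finite words over a well-quasi-order are
well-quasi-ordered, where one word is below another if it is termwise below a
subword of it.
\item Kruskal \cite{kruskal}: finite terms over a finite set of function symbols
are well-quasi-ordered by embedding. Here $f(s_1,\ldots,s_r)$ \textit{embeds} in
$t$ if $t$ has a subterm $f(t_1,\ldots,t_r)$ with each $s_i$ embedding in $t_i$.
\end{itemize}

It remains to treat dimaps of bounded complexity. We begin with ladders. Read a
ladder from left to right. A \textit{section} is the pair of edges between
consecutive rungs, or the pair leaving either end of the ladder. One of the two has
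its black end on the left and the other has its white end on the left. If their
colours are $\alpha$ and $\beta$ respectively, the section has \textit{type}
$(\alpha,\beta)$. The type of a section and the colour of the next rung determine
the type of the next section.

\begin{lemma}
\label{lem:shorten}
If two sections of a ladder have the same type, then the rungs between them can be
removed by cancellations, joining each edge of the first section to the
corresponding edge of the second.
\end{lemma}

\pf
If the type is $(\alpha,\beta)$ with $\alpha\ne\beta$, then every rung has the third
colour and every section has the same type. Cancel the rungs.

Otherwise the sections have types $(\alpha_0,\alpha_0),\ldots,(\alpha_r,\alpha_r)$,
where $\alpha_0=\alpha_r$ and consecutive colours differ. Cancel one edge of the
section coloured $\alpha_1$. If $\alpha_0\ne\alpha_2$, the first two rungs are
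replaced by one rung between sections coloured $\alpha_0$ and $\alpha_2$. If
$\alpha_0=\alpha_2$, a double edge appears, and cancelling it removes both rungs.
Now use induction on $r$.
\eopf

Next we record the triloops. Inserting an ultraloop in an edge of colour $\alpha$
creates a \textit{bead}, that is, two nodes joined by edges of the other two
colours. An \textit{$\alpha$-string} is the result of repeatedly inserting beads,
starting from one edge of colour $\alpha$. As a term, it is either a constant
$\emptyset_\alpha$ or $f_\alpha(s_1,s_2,s_3)$. Here $s_1$ and $s_2$ are the strings
in the two parallel edges of the bead nearest the black end, and $s_3$ is the
$\alpha$-string beyond that bead. Any string can be reduced to a bare edge by
cancelling innermost beads.

\begin{lemma}
\label{lem:strings}
If an $\alpha$-string $s$ embeds in an $\alpha$-string $t$, then $t$ can be reduced
to $s$ by cancellations, in any graph in which it has been inserted.
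\end{lemma}

\pf
Use induction on $s$. We may assume $s=f_\alpha(s_1,s_2,s_3)$. Let
$t^*=f_\alpha(t_1,t_2,t_3)$ be a subterm of $t$ with each $s_i$ embedding in $t_i$.
Remove all beads of $t$ except those of $t^*$ and those that enclose $t^*$ in one of
their two parallel edges. The enclosing beads form a ladder, whose rungs are their
other parallel edges. Both end sections of this ladder have type $(\alpha,\alpha)$,
so Lemma~\ref{lem:shorten} removes it. Finally reduce each $t_i$ to $s_i$.
\eopf

\begin{propn}
\label{propn:bounded}
For each $k$, the connected dimaps $G$ with $\kappa(G)\le k$ are well-quasi-ordered
by minors.
\end{propn}

\pf
A nonempty connected $G$ is obtained from its core by replacing each edge of the
bicubic graph by a string. If the core is empty, we start instead from the
ultraloop, regarding its two nodes as singular.

Take the ladders of Lemma~\ref{lem:partition} in the core. The \textit{frame nodes}
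are the singular nodes and the nodes on the first and last rung of each ladder.
There are at most $14k+4$ of them. The part of a ladder strictly between its first
and last rungs is a \textit{band}. A \textit{description} of $G$ consists of:
\begin{itemize}
\item the \textit{frame}, which records the frame nodes, the coloured edges outside
the bands, and, for each band, its attachments and the types of its first and last
sections;
\item the strings on the edges outside the bands, and on the first section of each
band;
\item a word for each band, with one letter for each rung. The letter records the
type of the preceding section, the colour of the rung, and the strings on the rung
and on the two edges of the following section.
\end{itemize}
There are finitely many frames. Order strings of the same colour by embedding.
Order letters by requiring equal types and colours and comparing their strings, and
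order words as in Higman's theorem. Order descriptions with the same frame
componentwise. By the theorems of Kruskal and Higman, this is a well-quasi-order.

Suppose the description of $H$ is below that of $G$. In each band of $G$, consider
a maximal interval of letters that are not matched with letters of $H$. The sections
on its two sides have the same type, because matched letters agree in type and
colour, and the frames agree. Remove the strings recorded by these letters, and then
remove their rungs by Lemma~\ref{lem:shorten}. Reduce each remaining string to the
corresponding string of $H$ by Lemma~\ref{lem:strings}. This shows that $H\le G$.
\eopf

\begin{thm}
\label{thm:wqo}
Alternating dimaps are well-quasi-ordered by minors. Hence every minor-closed class
of alternating dimaps has finitely many excluded minors.
\end{thm}

\pf
Let $G_1,G_2,\ldots$ be connected. By passing to a subsequence, we may assume that
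$\gamma(G_1)\le\gamma(G_j)$ for all $j$. If $\kappa(G_j)>k(G_1)$ for some $j>1$, then
$G_1\le G_j$ by Theorem~\ref{thm:structure}. Otherwise the complexities are bounded,
and Proposition~\ref{propn:bounded} applies. So connected dimaps are
well-quasi-ordered. For arbitrary dimaps, apply Higman's theorem to their lists of
components.

The excluded minors of a minor-closed class form an antichain, so there are finitely
many.
\eopf

\begin{cor}
For every minor-closed class of alternating dimaps, membership can be decided in
polynomial time.
\end{cor}

\pf
By Theorem~\ref{thm:wqo} it suffices to test whether $H\le G$, for a fixed $H$. By
trying all ways of distributing the components of $H$ among those of $G$, we may
assume that $G$ is connected. Compute $\gamma(G)$ and $\kappa(G)$. If
$\kappa(G)>k(H)$, then $H\le G$ exactly when $\gamma(H)\le\gamma(G)$.

Otherwise compute a description of $G$, as in Proposition~\ref{propn:bounded} with
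$k=k(H)$. The descriptions of dimaps that have $H$ as a minor form an upward closed
set in a well-quasi-order, so this set has finitely many minimal members. For each
of them, we test whether it is below the description of $G$ by trying all images of
its letters and term symbols. This takes polynomial time.
\eopf

\section{Complexity of minors}
\label{sec:converse}

We now show that bounded complexity is a real obstruction to containing minors. To
do so we compare $\kappa$ with an invariant that is monotone under minors.

Let $G$ be nonempty and connected, and let $M$ be a bijection from the white nodes
to the black nodes. Form a digraph $G_M$ on $E$ by turning each edge $xw$ of
$\Gamma(G)$, with $x$ black, into an arc from $x$ to $M(w)$. Every indegree and
outdegree is three. Let $c(G)$ be the largest number of arc-disjoint directed cycles
in any $G_M$. This is also the largest number of closed trails into which the arcs
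of any $G_M$ can be partitioned. The \textit{defect} of $G$ is
\[
d(G)=2|E|+1-c(G).
\]

\begin{lemma}
\label{lem:defect}
If $H\le G$, and both are nonempty and connected, then $d(H)\le d(G)$.
\end{lemma}

\pf
We first show that $H$ can be reached through connected dimaps. Suppose cancelling
an edge $uv$ disconnects $\Gamma(G)$. Then the two edges of either other colour at
$u$ and $v$ form a cut. So $G$ is obtained from the component $G_1$ that contains
$H$ as a minor by inserting a piece $X$ in one edge. By induction, it suffices to
remove $X$ by cancellations that preserve connectedness.

The ends of an edge in a cut of two edges of one colour lie on different cycles of
the other two colours. Cancelling that edge merges these cycles, and so preserves
connectedness. Hence at any node at most one of the three cancellations disconnects.
At a node of $X$, at most one edge leaves $X$. So some edge within $X$ can be
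cancelled without disconnecting the graph, and we repeat this until $X$ is gone.

We may thus assume that $H$ comes from $G$ by cancelling one edge $uv$, with $u$
black. We must show that $c(H)\ge c(G)-2$. Take an optimal $M$ and an optimal
partition of $G_M$ into cycles.

\step{Case 1: $M(v)=u$.} Restrict $M$ to $H$. At most three cycles pass through $u$,
and all others survive. Some arc at $u$ is not a loop, so some arcs are left over in
$H_M$. They have equal indegree and outdegree at each vertex, so they contain another
cycle. At most two cycles are lost.

\step{Case 2: $M(v)\ne u$.} For $H$, send $M^{-1}(u)$ to $M(v)$ and leave the rest of
$M$ unchanged. Regard the cycles as the orbits of a successor permutation on the
edges of $\Gamma(G)$. For each of the two colours other than that of $uv$, exchange
two successors, if necessary, so that the edge of that colour at $v$ is followed by
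the edge of that colour at $u$. Then merge these two edges. Each exchange loses at
most one orbit. If the two edges coincide, the exchange instead splits off a new
orbit consisting of that edge, and we discard it. Finally omit $uv$ from its orbit,
which contains other edges. The orbits are now closed trails in the digraph for $H$,
and at most two have been lost.
\eopf

\begin{thm}
\label{thm:converse}
If $H\le G$ and both are connected, then $\kappa(H)\le210\,\kappa(G)+84$.
\end{thm}

\pf
We may assume that $H$ is nonempty and has no triloops.

\step{Claim 1:} $d(G)\le5\kappa(G)+2$.

Inserting a bead does not increase the defect, since pairing its two nodes adds two
loops to $G_M$. The ultraloop has defect 0. So we may assume that $G$ has no
triloops. Write $\kappa=\kappa(G)$, and let $M$ pair the ends of each inner rung.
These rungs give $|E|-\kappa$ loops in $G_M$. By Lemma~\ref{lem:partition}, the
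sections between them give at least $|E|-\kappa-(3\kappa+1)$ cycles of length two.
Claim~1 follows.

\step{Claim 2:} $\kappa(H)\le42\,d(H)$.

Take an optimal $M$ and an optimal set of cycles for $H$. Give each vertex of $H_M$
weight $\sum1/\ell$, summed over the lengths $\ell$ of the chosen cycles through it.
The total weight is $c(H)$. Since $\Gamma(H)$ is simple, each vertex has at most one
loop. Call a vertex \textit{perfect} if it is on a chosen loop and two chosen
2-cycles. It then has weight 2, and every other vertex has weight at most $11/6$. So
$d(H)\ge1$, and the number $p$ of imperfect vertices is at most $6d(H)$.

The chosen 2-cycles join the perfect vertices into paths and cycles. These give
ladders in $\Gamma(H)$, with the loops as rungs. A cycle covers all of $H$, and then
$\kappa(H)\le4$. Otherwise there are at most $3p/2$ paths, since each is joined by two
2-cycles to imperfect vertices. Each path contains at most four singular black nodes.
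So $\kappa(H)\le p+6p\le42\,d(H)$.

\medskip
The two claims and Lemma~\ref{lem:defect} prove the theorem.
\eopf

\begin{cor}
A class of connected alternating dimaps has bounded complexity if and only if some
alternating dimap of genus zero is a minor of none of its members.
\end{cor}

\pf
If the class excludes a dimap of genus zero, apply Theorem~\ref{thm:structure}.

For the converse, insert $n\ge2$ cubes in series in one edge of a cube. The result has
genus zero and no triloops. The $n+1$ edges that join the cubes lie on no 4-cycle, so
their ends are singular, and the complexity exceeds $n$. By
Theorem~\ref{thm:converse}, for large $n$ this dimap is not a minor of any member of a
given class of bounded complexity.
\eopf

Large genus alone does not force large complexity. If $\sigma=\tau$ is a single cycle
of length $2k+1\ge5$, then $G$ is a posy of genus $k$ with $\kappa(G)=0$. So there is
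one dimap of genus zero that none of these posies contains.

Our bound on $k(H)$ comes from Ramsey's theorem and is very large.

\bigskip
\noindent\textbf{Problem}

Determine whether $k(H)$ in Theorem~\ref{thm:structure} can be taken to be polynomial
in $|E(H)|$.

\begin{thebibliography}{99}

\bibitem{ckk1}
D. Cavallaro, K. Kawarabayashi and S. Kreutzer, Well-quasi-ordering Eulerian digraphs
embeddable in surfaces by strong immersion, arXiv:2509.26260.

\bibitem{ckk2}
D. Cavallaro, K. Kawarabayashi and S. Kreutzer, Well-quasi-ordering Eulerian digraphs:
bounded carving width, ICALP 2026; arXiv:2605.07468.

\bibitem{farr}
G. E. Farr, Minors for alternating dimaps, arXiv:1311.2783 (2013); \textit{Quart. J.
Math.} \textbf{69} (2018). Theorem numbers refer to the arXiv version.

\bibitem{fg}
M. Ferri and C. Gagliardi, Crystallisation moves, \textit{Pacific J. Math.}
\textbf{100} (1982) 85--103.

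\bibitem{gkpt}
P. A. Golovach, M. Kami\'nski, D. Paulusma and D. M. Thilikos, Lift-contractions,
\textit{European J. Combin.} \textbf{35} (2014) 286--296.

\bibitem{gs}
R. Gurau and G. Schaeffer, Regular colored graphs of positive degree, \textit{Ann.
Inst. Henri Poincar\'e D} \textbf{3} (2016) 257--320; arXiv:1307.5279.

\bibitem{higman}
G. Higman, Ordering by divisibility in abstract algebras, \textit{Proc. London Math.
Soc.} (3) \textbf{2} (1952) 326--336.

\bibitem{hv}
S. Huczynska and V. Vatter, Grid classes and the Fibonacci dichotomy for restricted
permutations, \textit{Electron. J. Combin.} \textbf{13} (2006) R54.

\bibitem{kw}
D. J. Kleitman and D. B. West, Spanning trees with many leaves, \textit{SIAM J.
Discrete Math.} \textbf{4} (1991) 99--106.

\bibitem{kruskal}
J. B. Kruskal, Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture,
\textit{Trans. Amer. Math. Soc.} \textbf{95} (1960) 210--225.

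\bibitem{moffatt}
I. Moffatt, Excluded minors and the ribbon graphs of knots, \textit{J. Graph Theory}
\textbf{81} (2016) 329--341.

\bibitem{rs5}
N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, \textit{J.
Combin. Theory Ser. B} \textbf{41} (1986) 92--114.

\bibitem{rs20}
N. Robertson and P. D. Seymour, Graph minors. XX. Wagner's conjecture, \textit{J.
Combin. Theory Ser. B} \textbf{92} (2004) 325--357.

\bibitem{tutte}
W. T. Tutte, The dissection of equilateral triangles into equilateral triangles,
\textit{Proc. Cambridge Philos. Soc.} \textbf{44} (1948) 463--482.

\bibitem{walsh}
T. R. S. Walsh, Hypermaps versus bipartite maps, \textit{J. Combin. Theory Ser. B}
\textbf{18} (1975) 155--163.

\bibitem{yfm}
K. S. Yow, G. Farr and K. Morgan, Tutte invariants for alternating dimaps,
arXiv:1803.05539.

\end{thebibliography}

\end{document}
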